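\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\dd}{\,\mathrm d}

\title{Conformal Willmore tori in $\R^4$ by elementary methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of three theorems of Lamm and Sch\"atzle. Every conformal torus has, for each $k\ge3$, a conformal Willmore immersion into $\R^4$ with energy $4\pi k$ and exactly one point of density $k$. No immersed torus with a double point has energy $8\pi$. The infimum of the energy in each conformal class of tori is at most $8\pi$. The first theorem is proved by an explicit formula, the second by two point reflections of the torus, and the third by a rotationally symmetric perturbation which leaves the conformal class unchanged. The last argument works in every genus.
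\end{abstract}

\section{Introduction}

An immersion $f:\Sigma\to\R^n$ of a surface has Willmore energy
\[
\W(f)=\frac14\int_\Sigma|H|^2\dd\mu ,
\]
where $g$ is the induced metric, $\mu$ its area measure and $H=\Delta_gf$ the mean curvature vector. The critical points of $\W$ are the Willmore immersions. Marques and Neves \cite{MN} proved that the least energy of a torus in $\R^3$ is $2\pi^2$. If a conformal class is prescribed, a smooth minimizer is known to exist when the infimum lies below $8\pi$, by work of Kuwert and Sch\"atzle \cite{KS}, Kuwert and Li \cite{KL} and Rivi\`ere \cite{R}.

The conformal classes of tori are represented by $T^2_\omega=\C/(\Z+\omega\Z)$, where $\omega$ ranges over $\M=\{\operatorname{Im}\omega>0,\ 0\le\operatorname{Re}\omega\le1/2,\ |\omega|\ge1\}$. We write
\[
\M_n(\omega)=\inf\{\W(f)\mid f:T^2_\omega\to\R^n\text{ is a smooth conformal immersion}\}.
\]
The density of an immersion $f$ at a point $x$ is $\#f^{-1}(x)$. This note simplifies the proofs of the three theorems in \cite{LS}. The first concerns existence.

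\medskip\noindent
{\bf Theorem \ref{exist}.} {\it For each $\omega\in\M$ and each integer $k\ge3$ there is a conformal Willmore immersion $f:T^2_\omega\to\R^4$ with $\W(f)=4\pi k$ which has exactly one point of density $k$.}
\medskip

Bryant \cite{B} had obtained a conformal Willmore immersion of every closed Riemann surface by twistor methods. Like Weiner \cite{W} and Lamm and Sch\"atzle, we invert a meromorphic curve in $\C^2$. In \cite{LS} the curve comes from the Riemann--Roch theorem and a general position argument, with a further construction for $k=3$. Here one formula serves for all $k$, and it also shows that every other point has density at most two.

The second theorem excludes $k=2$.

\medskip\noindent
{\bf Theorem \ref{nonexist}.} {\it An immersion of a torus into $\R^n$ which has a double point cannot have Willmore energy $8\pi$.}
\medskip

Inversion turns such an immersion into a minimal torus with two planar ends. For $n=4$, Lamm and Sch\"atzle exclude this by constructing from it a minimal torus in $\R^3$ and applying Schoen's characterization of the catenoid \cite{Scho}. The closest earlier argument to ours is the shorter proof of Lee \cite[Theorem 4.1]{L} that such minimal tori do not exist in any codimension. We take from Lee the distinction whether or not the ends differ by a half period, and the observation that in the first case the other two half periods have the same image. Lee concludes that case with a four-dimensional version of a theorem of Kusner \cite{K}. He treats the second case by a polynomial identity in $\wp$ and the nonexistence of such surfaces in $\R^3$. We finish the first case with the Poincar\'e--Hopf theorem and the second with the theorems of Liouville and Abel. No Weierstrass data are computed and the codimension is never reduced.

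The third theorem bounds the infimum. Our proof gives it in a more general form.

\medskip\noindent
{\bf Theorem \ref{inf}.} {\it If a closed Riemann surface $\Sigma$ carries a meromorphic function of degree $d\ge1$, then the infimum of $\W$ over the smooth conformal immersions $\Sigma\to\R^4$ is at most $4\pi d$. In particular $\M_4(\omega)\le8\pi$ for all $\omega\in\M$, and $\M_n$ is continuous for $n\ge4$.}
\medskip

As in \cite{LS}, we remove the branch points of a covering of the sphere by adding a small cut-off holomorphic function in two further dimensions. There the resulting change of conformal class is corrected by varying the lattice, using the regularity of the projection to Teichm\"uller space and a mapping degree argument. We show that no correction is needed if the perturbation is made in the coordinate in which the covering is $z\mapsto z^m$. The perturbed metric is then rotationally symmetric, and a radial diffeomorphism makes it conformal again.

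The continuity of $\M_n$ follows from the bound by a result of Sch\"atzle \cite{Scha}, exactly as in \cite{LS}. Apart from this, only textbook facts are used.

\section{Tori with a multiple point}

Let $I(x)=x/|x|^2$ be the inversion of $\R^n\cup\{\infty\}$, which exchanges $0$ and $\infty$. We call $f:\Sigma\to\R^n\cup\{\infty\}$ a conformal immersion if $f$ and $I\circ f$ are smooth conformal immersions wherever they are finite. This notion is M\"obius invariant. The points of $f^{-1}(\infty)$ are the poles of $f$, and they are omitted from the integral $\W(f)$. The tangential and normal parts of the position vector are denoted by $f^\top$ and $f^\perp$.

We begin with two known lemmas, see \cite[Section 3]{KL} for the first and \cite{W,LS} for the second, and include their proofs.

\begin{lemma}\label{inv}
For a conformal immersion $f:\Sigma\to\R^n\cup\{\infty\}$ of a closed Riemann surface,
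\begin{equation}\label{formula}
\W(I\circ f)=\frac14\int_\Sigma\Big|H+\frac{4f^\perp}{|f|^2}\Big|^2\dd\mu
=\W(f)+4\pi\big(\#f^{-1}(\infty)-\#f^{-1}(0)\big).
\end{equation}
\end{lemma}

\begin{proof}
In the ambient metric $\lambda^2g_{euc}$ the mean curvature vector of $f$ is $\lambda^{-2}(H-2(\nabla\log\lambda)^\perp)$. Since $I^*g_{euc}=|x|^{-4}g_{euc}$, this gives the first equality. From $\Delta_g|f|^2=4+2\langle H,f\rangle$ and $\nabla|f|^2=2f^\top$ we get, away from the finitely many zeros and poles,
\[
\Delta_g\log|f|^2=\frac{2\langle H,f\rangle}{|f|^2}+\frac{4|f^\perp|^2}{|f|^4}
=\frac14\Big|H+\frac{4f^\perp}{|f|^2}\Big|^2-\frac14|H|^2 .
\]
In a holomorphic coordinate $z=re^{i\theta}$ centred at a zero, Taylor's formula gives $r\partial_r\log|f|^2\to2$ as $r\to0$. At a pole the limit is $-2$, as $|f|=1/|I\circ f|$. Now integrate over the complement of small discs around these points. By the divergence theorem each zero contributes $-4\pi$ and each pole $4\pi$ in the limit.
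\end{proof}

For an immersion $f:\Sigma\to\R^n$, which is conformal for the complex structure it induces, \eqref{formula} contains the inequality of Li and Yau \cite{LY},
\begin{equation}\label{liyau}
\W(f)\ge4\pi\,\#f^{-1}(0),
\end{equation}
and equality holds only if $I\circ f$ is minimal.

\begin{lemma}\label{mero}
Let $F=(u,v)$ be a pair of meromorphic functions on a Riemann surface, with only simple poles, such that $dF\ne0$ away from the poles. Then $F$ is a conformal immersion into $\C^2\cup\{\infty\}$ with $H=0$.
\end{lemma}

\begin{proof}
Away from its poles $F$ is conformal and harmonic. Near a pole $F=G(z)/z$ with $G$ holomorphic and $G(0)\neq0$. Hence $I\circ F=\bar z\,G/|G|^2$ is smooth, and its differential $\xi\mapsto\bar\xi\,G(0)/|G(0)|^2$ at the pole is injective and conformal.
\end{proof}

We need the following facts about a lattice $\Gamma\subset\C$, see \cite[Chapter 7]{A}. The residues of an elliptic function on $\C/\Gamma$ add up to zero. A nonconstant elliptic function has as many zeros as poles, and their sums are congruent modulo $\Gamma$ (Abel's relation). The function $\wp$ has degree two. The Weierstrass function $\zeta$ has simple poles exactly on $\Gamma$, satisfies $\zeta'=-\wp$, and changes by constants under lattice translations.

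\begin{theorem}\label{exist}
For each $\omega\in\M$ and each integer $k\ge3$ there is a conformal Willmore immersion $f:T^2_\omega\to\R^4$ with $\W(f)=4\pi k$ which has exactly one point of density $k$.
\end{theorem}

\begin{proof}
Take any $p_1=0,p_2,\dots,p_k\in\C$ which are distinct in $T^2_\omega$. For $j\geq2$ the function $w_j(z)=\zeta(z-p_j)-\zeta(z)$ is elliptic, with simple poles exactly at $0$ and $p_j$. For $t\ne0$ put
\[
F=\big(w_2,\ w_3+t(w_4+\dots+w_k)\big).
\]
The poles of $F$ are $p_1,\dots,p_k$, and they are simple. At any other point $q$, the equations $w_2'(q)=w_3'(q)=0$ would mean
\[
\wp(q)=\wp(q-p_2)=\wp(q-p_3),
\]
which is impossible for a function of degree two. Since $w_2'$ has only finitely many zeros, $F'$ has no zero if $t$ is small. The image of $F$ has measure zero, so after adding a constant $F$ omits the origin.

By Lemmas \ref{mero} and \ref{inv}, $f=I\circ F$ is a conformal immersion $T^2_\omega\to\R^4$ with $\W(f)=4\pi k$, and $f^{-1}(0)=\{p_1,\dots,p_k\}$. Every other fibre of $f$ lies in a fibre of $w_2$, so it has at most two points.

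Finally, if $V$ is smooth and supported away from the $p_j$, then \eqref{liyau} gives $\W(f+sV)\ge4\pi k=\W(f)$ for small $|s|$. Thus $f$ satisfies the Euler--Lagrange equation of $\W$ away from the $p_j$, and by smoothness everywhere.
\end{proof}

In the next proof $\langle\cdot,\cdot\rangle$ is extended complex bilinearly to $\C^n$. We use repeatedly that a bounded harmonic function extends harmonically across an isolated singularity, so that on a punctured torus it is constant.

\begin{theorem}\label{nonexist}
An immersion of a torus into $\R^n$ which has a double point cannot have Willmore energy $8\pi$.
\end{theorem}

\begin{proof}
Let $f_0$ be such an immersion, with the double point at the origin. By \eqref{liyau} and its equality case, $f=I\circ f_0$ is minimal and has exactly two poles. Identify the torus with $\C/\Gamma$ so that $f_0$ is conformal and the poles are $0$ and $p$. Then $f$ is harmonic away from the poles.

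The differential $L=df_0(0)$ satisfies $|Lz|^2=c|z|^2$ with $c>0$, and $f_0(z)=Lz+O(|z|^2)$. Hence $f(z)=Lz/(c|z|^2)+O(1)$, and similarly at $p$. So there are $a,b\in\C^n$ with
\begin{equation}\label{ends}
f=2\operatorname{Re}\frac az+h\quad\text{near }0,\qquad
f=2\operatorname{Re}\frac b{z-p}+\tilde h\quad\text{near }p,
\end{equation}
where $h$ and $\tilde h$ are bounded, and therefore harmonic across the poles.

We claim that
\begin{equation}\label{inj}
f\text{ is injective away from its poles.}
\end{equation}
Otherwise, after a translation, $f$ has at least two zeros. The right-hand side of \eqref{formula} is then at most $0$, which forces $f^\perp\equiv0$. Thus $\nabla|f|^2=2f^\top=2f$ vanishes only at the zeros of $f$. The function $|f|^2/(1+|f|^2)=1/(1+|I\circ f|^2)$ is smooth on the torus, and its only critical points are nondegenerate minima at the zeros and nondegenerate maxima at the poles. Each has index $+1$, contradicting the Poincar\'e--Hopf theorem. This proves \eqref{inj}.

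\smallskip
{\it Case 1: $2p\in\Gamma$.} The reflection $z\mapsto-z$ fixes both poles. By \eqref{ends}, $f(z)+f(-z)$ is bounded, hence equal to a constant $2x$. The reflection has two further fixed points, and $f=x$ at both. This contradicts \eqref{inj}.

\smallskip
{\it Case 2: $2p\notin\Gamma$.} Near $0$, conformality reads
\[
0=\langle f_z,f_z\rangle=\frac{\langle a,a\rangle}{z^4}-\frac{2\langle a,h_z\rangle}{z^2}+\langle h_z,h_z\rangle ,
\]
with $h_z$ holomorphic. Therefore $\langle a,a\rangle=0$ and $\langle a,f_z\rangle=\langle a,h_z\rangle=O(z^2)$. So the elliptic function $\langle a,f_z\rangle$ vanishes to second order at $0$, and its only possible pole is at $p$, of order at most two. As $2p\notin\Gamma$, Abel's relation gives $\langle a,f_z\rangle\equiv0$.

Taking conjugates, we see that $\langle\bar a,f\rangle$ is holomorphic away from the poles. By \eqref{ends} it is an elliptic function with residues $\langle\bar a,a\rangle$ at $0$ and $\langle\bar a,b\rangle$ at $p$. Hence $\langle\bar a,a+b\rangle=0$. Exchanging the poles gives $\langle\bar b,a+b\rangle=0$, and adding the two equations yields $a+b=0$.

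Now \eqref{ends} shows that $f(z)-f(p-z)$ is bounded, hence constant. It changes sign under $z\mapsto p-z$, so it vanishes. This again contradicts \eqref{inj}.
\end{proof}

\section{The infimal energy in a conformal class}

In this section we perturb a branched covering of the sphere into an immersion of the same Riemann surface.

\begin{theorem}\label{inf}
If a closed Riemann surface $\Sigma$ carries a meromorphic function of degree $d\ge1$, then the infimum of $\W$ over the smooth conformal immersions $\Sigma\to\R^4$ is at most $4\pi d$. In particular $\M_4(\omega)\le8\pi$ for all $\omega\in\M$, and $\M_n$ is continuous for $n\ge4$.
\end{theorem}

\begin{proof}
Let $u$ be the function. After composing it with a M\"obius transformation, we may assume that it has $d$ simple poles. Around the branch points choose pairwise disjoint coordinate discs $\{|z|<\varrho\}$ in each of which $u=\mathrm{const}+z^m$ for some $m\ge2$. Let $\eta$ be smooth on $[0,\varrho]$, equal to $1$ near $0$ and to $0$ near $\varrho$. Put $v=\eta(|z|)z$ in each disc and $v=0$ elsewhere, and define
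\[
F_\varepsilon=(u,\,1+\varepsilon v):\Sigma\to\C^2\cup\{\infty\}.
\]
For small $\varepsilon>0$ this map omits the origin. It is an immersion, because $dv$ is invertible at the branch points of $u$.

Let $K$ be the compact subset of the discs where $|z|\in\operatorname{supp}\eta'$. It contains neither poles nor branch points of $u$. Outside $K$, Lemma \ref{mero} shows that $F_\varepsilon$ is conformal with $H=0$. Near $K$, the maps $F_\varepsilon$ converge smoothly to the planar immersion $(u,1)$. Hence
\begin{equation}\label{small}
\W(F_\varepsilon)\to0\quad\text{as }\varepsilon\to0.
\end{equation}

We now reparametrize each disc. With $z=re^{i\theta}$ and $\beta(r)=\varepsilon r\eta(r)$, the map $F_\varepsilon$ equals $(r^me^{im\theta},\beta(r)e^{i\theta})$ up to a constant. Its induced metric is
\[
g=(m^2r^{2m}+\beta^2)\Big(\kappa(r)^2\,\frac{dr^2}{r^2}+d\theta^2\Big),
\qquad
\kappa=\Big(\frac{m^2r^{2m}+r^2\beta'^2}{m^2r^{2m}+\beta^2}\Big)^{1/2}.
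\]
The function $\kappa$ is smooth and positive on $(0,\varrho)$. It equals $1$ near both endpoints, since $r\beta'=\beta$ there. Put
\[
s(r)=r\exp\Big(-\int_r^\varrho\frac{\kappa(t)-1}{t}\dd t\Big).
\]
Then $s'/s=\kappa/r>0$, while $s(r)=r$ near $\varrho$ and $s(r)$ is a positive constant multiple of $r$ near $0$. Therefore $\psi(re^{i\theta})=s(r)e^{i\theta}$ is a diffeomorphism of the disc which is the identity near the boundary, and
\[
g=(m^2r^{2m}+\beta^2)\Big(\frac{ds^2}{s^2}+d\theta^2\Big)=\frac{m^2r^{2m}+\beta^2}{s^2}\,\psi^*|dz|^2 .
\]
Extended by the identity, these maps form a diffeomorphism $\psi_\varepsilon$ of $\Sigma$ for which $F_\varepsilon\circ\psi_\varepsilon^{-1}$ is conformal. This immersion has $d$ poles and no zeros. So $I\circ F_\varepsilon\circ\psi_\varepsilon^{-1}:\Sigma\to\R^4$ is a smooth conformal immersion, and by \eqref{formula} and \eqref{small}
\[
\W(I\circ F_\varepsilon\circ\psi_\varepsilon^{-1})=4\pi d+\W(F_\varepsilon)\to4\pi d .
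\]

For $\Sigma=T^2_\omega$ the function $\wp$ has degree two, and we obtain $\M_n(\omega)\le\M_4(\omega)\le8\pi$ for $n\ge4$. For the last assertion we quote \cite[Proposition 4.1]{Scha}, in the form in which it is applied in \cite{LS}: if $\M_n\le8\pi$ on $\M$, then $\M_n$ is continuous on $\M$.
\end{proof}

\end{document}
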